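\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organisation}{Organisation}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Carleson's problem for orthonormal systems]{On Carleson's problem for orthonormal systems with regularity below $d/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the almost everywhere convergence, as $t\to0$, of the density $\sum_j\lambda_j|e^{it\Delta}f_j|^2$, where $(f_j)_j$ is orthonormal in $H^s(\R^d)$, $\lambda\in\ell^\beta$ and $d\ge2$. The critical regularity was known only for $\beta=1$, which is the single-function problem, and for $\beta\ge2$. We prove that it equals $\frac14+\frac{d-1}{2\beta'}$ for $\frac43\le\beta\le2$ in every dimension, and for $\frac54\le\beta\le2$ in the plane. The main ingredient is a trilinear restriction estimate which counts eigenvalues. Its proof rests on the strong subadditivity of von Neumann entropy.
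\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The density of a freely evolving system of fermions is
\[
\rho(x,t)=\sum_j\lambda_j|e^{it\Delta}f_j(x)|^2,
\]
where $(f_j)_j$ is an orthonormal system. Strichartz estimates for $\rho$ in terms of $\|\lambda\|_{\ell^\beta}$ with $\beta>1$ originate in work of Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}. Bez--Hong--Lee--Nakamura--Sawano \cite{BHLNS} found how the best $\beta$ depends on the regularity of the data, and the remaining endpoints have recently been settled (see \cite{HT,GHT}). This describes $\rho$ in the spaces $L^p_tL^q_x$.

Much less is known about the maximal estimate
\begin{equation}\label{e:max}
\bigg\|\sup_{0\le t\le1}\sum_j|\lambda_j||e^{it\Delta}f_j|^2\bigg\|_{L^\beta(B(0,1))}\lesssim\|\lambda\|_{\ell^\beta}
\end{equation}
for orthonormal systems in $H^s(\R^d)$. It governs Carleson's pointwise convergence problem for infinitely many fermions, which was posed by Bez--Lee--Nakamura \cite{BLN} and treated by them for $d=1$. For $\beta=1$ it is the classical problem, whose threshold $s=\frac d{2(d+1)}$ for $d\ge2$ is due to Bourgain \cite{B}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}. The state of knowledge for $\beta>1$ comes from Bez--Kinoshita--Shiraki and Jeong--Ko--Shiraki.

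\begin{theorem}[\cite{BKS,JKS}]\label{t:known}
The estimate \eqref{e:max} holds if
\[
s>\max\Big\{\frac d{2\beta'},\ \frac d{2(d+1)}\Big(1+\frac{d-1}{\beta'}\Big)\Big\},
\]
and it can hold only if
\begin{equation}\label{e:nec}
s\ge\max_{l=0,\dots,d}\Big\{\frac l{2(l+1)}+\frac{d-l}{2\beta'}\Big\}.
\end{equation}
\end{theorem}

The two bounds agree for $\beta\ge2$, that is, for $s\ge d/4$, where a Hilbert--Schmidt computation suffices. For $d\ge2$ they differ at every $\beta\in(1,2)$.

\subsection{Regularity below $d/4$}
Let $\beta_2=\frac54$, and $\beta_d=\frac43$ for $d\ge3$.

\begin{theorem}\label{t:main}
Let $d\ge2$, $\beta_d\le\beta\le2$ and $s_*=\frac14+\frac{d-1}{2\beta'}$.
\begin{enumerate}
\item If $s>s_*$, then \eqref{e:max} holds for all orthonormal systems $(f_j)_j$ in $H^s(\R^d)$ and all $\lambda\in\ell^\beta$, and $\rho(x,t)\to\rho(x,0)$ as $t\to0+$ for almost every $x$.
\item If $s<s_*$, there are an orthonormal system in $H^s(\R^d)$ and a nonnegative $\lambda\in\ell^\beta$ such that $\rho(x,0)<\infty=\limsup_{t\to0+}\rho(x,t)$ on a set of positive measure.
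\end{enumerate}
\end{theorem}

Thus the critical $\beta$ is now determined for $s\ge\frac{d+1}8$ in all dimensions, and for $s\ge\frac7{20}$ in the plane, where the single-function threshold is $\frac13$. We do not settle the range $1<\beta<\beta_d$. Section \ref{s:further} improves Theorem \ref{t:known} throughout that range, and leaves a gap of at most $\frac1{72}$ in $s$ when $d=2$.

\subsection{Eigenvalue estimates}
Call a finite positive measure $w$ on $\R^{d+1}$ \emph{admissible} if $w(B(z,r))\lesssim r^d$ for all $z$ and all $r\ge1$. We write $\|w\|$ for its mass, and $\N(A,\lambda)$ for the number of singular values of $A$ exceeding $\lambda$. Throughout,
\[
q=5\quad(d=2),\qquad q=4\quad(d\ge3).
\]

\begin{theorem}\label{t:count}
Let $w$ be admissible and supported in a ball of radius $R\ge1$. Let $A$ be the operator with quadratic form $\int|e^{it\Delta}f|^2\,dw$ on the $L^2$ functions with Fourier support in $B(0,2)$. Then, for $2\le p\le q$ and $\varepsilon>0$,
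\[
\Tr A^p\lesssim_\varepsilon R^{\frac{p-2}2+\varepsilon}\|w\|.
\]
\end{theorem}

This would follow from the easy case $p=2$ if $\|A\|$ were $O(R^{1/2})$. In fact $\|A\|$ can be as large as $R^{d/(d+1)}$, and the theorem says that eigenvalues above $R^{1/2}$ are rare.

The bound for $\|A\|$ in \cite{DZ} uses the broad--narrow analysis of Bourgain--Guth \cite{BG} and the multilinear restriction theorem of Bennett--Carbery--Tao \cite{BCT}. That analysis depends on $f$, so it does not count eigenvalues. We replace it by Proposition \ref{p:tri}: outside a subspace of small dimension, solutions obey the decoupling inequality of the \emph{parabola}. The proof follows the multiscale scheme of Guth's proof of multilinear Kakeya \cite{G}, with a Loomis--Whitney inequality for von Neumann entropy (compare \cite{CL}). The new point is that the resulting entropies are, in a limit, the quadratic forms of \emph{commuting} operators. Their joint spectral decomposition supplies the broad--narrow alternative.

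\begin{organisation}
Section \ref{s:pre} contains preliminaries. The entropy argument is in Section \ref{s:ent}, and the trilinear estimate in Section \ref{s:tri}. Section \ref{s:bil} gives a bilinear Hilbert--Schmidt estimate. Theorems \ref{t:count} and \ref{t:main} are proved in Sections \ref{s:count} and \ref{s:max}.
\end{organisation}

\section{Preliminaries}\label{s:pre}

\begin{notation}
We fix a large integer $I$ and put $E=100dI$. The main parameter $M$ is a large power of $2$, and $D=M^{1/I}$. The scale $R\le M^{2I}$ is a power of $4$. Implicit constants may depend on $I$, but \emph{the exponent in $M^C$ depends only on $d$}. We write $X\lessapprox Y$ if $X\lesssim_\varepsilon M^\varepsilon Y$ for every $\varepsilon>0$, and call a quantity negligible if it is $O(M^{-k})$ for every $k$. We often use
\[
\N(A+B,\lambda+\mu),\ \N(AB,\lambda\mu)\le\N(A,\lambda)+\N(B,\mu).
\]
\end{notation}

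\subsection{Weights and decoupling}
Frequencies lie in a dyadic unit cube $\Omega$ at distance $O(1)$ from the origin. For a dyadic cube $\tau\subset\Omega$ with side $\delta$ and lower corner $\xi_\tau$, let
\begin{gather*}
\widehat\tau=\{(\xi,\xi_0):|\xi-\xi_\tau|\lesssim\delta,\ |\xi_0+|\xi|^2|\lesssim\delta^2\},\\
\omega_\tau(x,t)=\delta^{d+2}(1+\delta|x-2t\xi_\tau|+\delta^2|t|)^{-E}.
\end{gather*}
If $\tau'\subset\tau$, then $\omega_\tau*\omega_{\tau'}\lesssim\omega_{\tau'}$. If $u$ has Fourier support in $\widehat\tau$, then $|u|^2\lesssim|u|^2*\omega_\tau$. For a measure $w$ and a function $v\ge0$ we write
\[
w_\tau=w*\omega_\tau,\qquad v_{[\tau]}=(v^{3/2}*\omega_\tau)^{2/3}.
\]

We use the theorem of Bourgain--Demeter \cite{BD} for the parabola in the following form, which follows from it by a Galilean transformation and Fubini's theorem. If the cubes $\tau$ have side $\delta$ and lie within $O(\delta)$ of a line, and $u_\tau$ has Fourier support in $\widehat\tau$, then
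$\|\sum u_\tau\|_6^2\lesssim_\varepsilon\delta^{-\varepsilon}\sum\|u_\tau\|_6^2$.
The next lemma is of the type found in \cite{CIW}, and its proof is the iteration from \cite{DZ}.

\begin{lemma}\label{l:dec}
For such $u_\tau$ and any $v\ge0$,
\[
\int\Big|\sum_\tau u_\tau\Big|^2v\lesssim_\varepsilon\delta^{-\varepsilon}\sum_\tau\int|u_\tau|^2v_{[\tau]}.
\]
\end{lemma}
\begin{proof}
Fix a large power $k$ of $2$. Let $\widetilde\omega_\tau$ be $\omega_\tau$ with $10E$ in place of $E$, dilated by $k^2$ and normalised in $L^1$. For larger cubes let $u_\tau$ be the sum of the pieces they contain, and put
\[
\Phi(\sigma)=\sum_{\tau\text{ of side }\sigma}\int(|u_\tau|^6*\widetilde\omega_\tau)^{1/3}(v^{3/2}*\widetilde\omega_\tau)^{2/3}.
\]
By H\"older's inequality, $\Phi(1)$ bounds the left-hand side. Rescaled and localised decoupling gives
\[
(|u_\tau|^6*\widetilde\omega_\tau)^{1/3}\le C_\varepsilon k^{\varepsilon/2}\sum_{\tau'}(|u_{\tau'}|^6*\widetilde\omega_\tau)^{1/3},
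\]
where $\tau'\subset\tau$ has side $\sigma/k$. Also $\int a^{1/3}b^{2/3}\le\int(a*\widetilde\omega_{\tau'})^{1/3}(b*\widetilde\omega_{\tau'})^{2/3}$. Hence $\Phi(\sigma)\le k^\varepsilon\Phi(\sigma/k)$ for large $k$. When $\sigma\le k\delta$, the triangle and Bernstein inequalities bound $\Phi(\sigma)$ by $C_k\sum\int|u_\tau|^2v_{[\tau]}$.
\end{proof}

\subsection{Pruned wave packets}
Wave packets are indexed by pairs $T=(\tau,a)$, where $\tau\subset\Omega$ has side $R^{-1/2}$ and $a\in R^{1/2}\mathbb Z^d$. We require only that $\psi_T$ has Fourier support in $\widehat\tau$ and that, for all $k$,
\[
|\psi_T(x,t)|\lesssim_kR^{-d/4}(1+R^{-1/2}|x-a-2t\xi_\tau|+R^{-1}|t|)^{-k}.
\]
Let $\tau$ have side $\delta\ge R^{-1/2}$. A \emph{$\delta$-box} $\Box$ over $\tau$ is the set of $(\tau',a)$ with $\tau'\subset\tau$ and $a$ in a given dyadic cube of side $\delta R$. Its wave packets are concentrated on a tube $\Box^*$ of width $\delta R$ and length $R$.

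Put $\delta_j=M^jR^{-1/2}$. For $\delta_j\le1$, an \emph{operator of level $j$} is a sum $U=\sum_\Box U_\Box$ over $\delta_j$-boxes, where $U_\Box$ maps $\ell^2(\Box)$ to functions on $\R^{d+1}$. At level $0$ we take $U_Tf=f_T\psi_T$. At level $j+1$ we take
\[
U_\Box=\chi_\Box\Big(\sum_{\Box'\subset\Box}U_{\Box'}\Big)Z_\Box.
\]
Here the $U_{\Box'}$ have level $j$, $Z_\Box$ is a contraction on $\ell^2(\Box)$, $|\chi_\Box|\le1$, and $\chi_\Box$ has Fourier support in $\widehat\tau-\widehat\tau$. Similar cutoffs are used in \cite{GMW}. We write $U_\tau$ for the part of $U$ over $\tau$, and $f_\tau$ for the corresponding part of $f$.

The following properties hold by induction on $j\le I$. The function $U_\Box f$ has Fourier support in $\widehat\tau$. It is negligible and rapidly decreasing outside $M^\varepsilon\Box^*$. Up to negligible terms, therefore, $|\sum U_\Box f|^2\lessapprox\sum|U_\Box f|^2$ for boxes over one cube $\tau$. By orthogonality in $x$,
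\begin{equation}\label{e:L2}
\|Uf(\cdot,t)\|_2\lessapprox\|f\|,\qquad \|Uf\|_{L^2(\R^{d+1})}^2\lessapprox R\|f\|^2.
\end{equation}
If $\tau$ has side $\sigma\ge\delta_j$, the change of variables $(x,t)\mapsto(\sigma(x-2t\xi_\tau),\sigma^2t)$ turns $\sigma^{-d/2}U_\tau$, up to a unimodular factor, into an operator of level $j$ at scale $\sigma^2R$.

\section{An entropic broad--narrow decomposition}\label{s:ent}

Fix integers $K\ge K_0\ge2$ and a finite set $\Theta\subset\R^d$ of velocities of size $O(1)$. Let $\Gamma=\{0,\dots,K^n-1\}^{d+1}$, and let $\mathcal Q_i$ be its partition into cubes of side $K^i$. Label the children of a cube of $\mathcal Q_{i+1}$ by $(y,t)\in\{0,\dots,K-1\}^{d+1}$. For $\theta\in\Theta$, a \emph{tube} is the union of the children with a given value of $y-\lfloor t\theta\rfloor$. The tubes form a partition $\mathcal T^\theta_i$ lying between $\mathcal Q_i$ and $\mathcal Q_{i+1}$.

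Let $\mathcal K$ be a Hilbert space of dimension $N$, with $1\le N\le e^{O(n)}$. A \emph{section} is a family $\psi$ of operators $\psi(z):\mathcal K\to\ell^2$, $z\in\Gamma$. We put
\[
[\psi]_A=\sum_{z\in A}\psi(z)^*\psi(z),\qquad\|\psi\|^2=\Tr[\psi]_\Gamma.
\]
We let $n\to\infty$ along a sequence and take limits along a free ultrafilter. The bounded sequences of sections, modulo those whose norm tends to zero, form a Hilbert space $\mathcal H$. A \emph{left multiplier} on $\mathcal H$ is a map $\psi(z)\mapsto a(z)\psi(z)$ with uniformly bounded operators $a(z)$ on $\ell^2$.

\begin{proposition}\label{p:ent}
Let $F_\theta$, $\theta\in\Theta$, be sections supported in a nonempty set $X\subset\Gamma$. Suppose that for each $\theta$:
\begin{enumerate}
\item[(a)] $[F_\theta]_\Gamma\lesssim1/N$ as an operator;
\item[(b)] $F_\theta$ is a limit in $\mathcal H$ of elements $aF_\theta$, where for each $a$ the $a(z)$ are projections of uniformly bounded rank;
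\item[(c)] there are positive operators $\sigma_Q,\sigma_T$ on $\mathcal K$, for $Q\in\mathcal Q_i$ and $T\in\mathcal T_i^\theta$, such that
\[
F_\theta(z)^*F_\theta(z)\le\sigma_{\{z\}},\quad\sigma_Q\le\sigma_T\ \ (Q\subset T),\quad\sum_{T\subset Q^+}\sigma_T\le\sigma_{Q^+}\ \ (Q^+\in\mathcal Q_{i+1}),
\]
and $|X|(\Tr\sigma_\Gamma)^3\le K_0^{-C_1n}N$.
\end{enumerate}
Here $C_1$ is a large constant independent of $K$ and $K_0$. Then there are finitely many orthogonal projections $P$ on $\mathcal H$, summing to the identity and commuting with left multipliers, such that each set $\{\theta:PF_\theta\ne0\}$ lies within $1/K_0$ of a line.
\end{proposition}

For a partition $\mathcal P$ let $H(\psi,\mathcal P)=-\sum_{A\in\mathcal P}\Tr[\psi]_A\log[\psi]_A$. When $\|\psi\|=1$ and $Y,Y'$ are functions on $\Gamma$, identified with partitions, put $H(Y|Y')=H(\psi,Y\vee Y')-H(\psi,Y')$. We use the following standard facts \cite{LR,L}.
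\begin{itemize}
\item If $Y$ takes at most $k$ values given $Y'$, then $0\le H(Y|Y')\le\log k$.
\item $H(Y|Y')$ decreases when $Y'$ is refined (strong subadditivity).
\item $\mathcal D(a\|b)=\Tr a(\log a-\log b)$ satisfies $\mathcal D(\sum a_i\|\sum b_i)\le\sum\mathcal D(a_i\|b_i)$ and $\mathcal D(a\|b)\ge\Tr a-\Tr b$.
\item The logarithm is operator monotone.
\end{itemize}

\begin{proof}
\emph{Step 1: entropy is a quadratic form.} For an interval $J\subset[0,1)$ define
\[
h_J^\theta(\psi)=\lim\frac1n\sum_{i/n\in J}\big(H(\psi,\mathcal Q_i)-H(\psi,\mathcal T_i^\theta)\big),
\]
so that $0\le h_J^\theta(\psi)\le|J|\log K\,\|\psi\|^2$. Let $\pi(z)$ be positive definite operators on $\mathcal K$ with $\sum\Tr\pi(z)=O(1)$, and put $\pi_A=\sum_{z\in A}\pi(z)$. We say that $\pi$ \emph{dominates} $\psi$ if $\psi(z)^*\psi(z)\lesssim\pi(z)$. Any finite-dimensional space of bounded sequences is dominated by some $\pi$.

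Let $0<\kappa<\frac12$. For $z\in Q\subset T$, with $Q\in\mathcal Q_i$ and $T\in\mathcal T_i^\theta$, put
\[
\widetilde\pi_Q=\pi_Q+\kappa\pi_T,\qquad m_i(z)=\log\pi_T-\log\widetilde\pi_Q,\qquad m_J^\theta=\frac1n\sum_{i/n\in J}m_i.
\]
Then $-\kappa\le m_i\le\log(1/\kappa)$. Right multiplication by $m^\theta_J$ is thus a self-adjoint operator on $\mathcal H$ of norm at most $|J|\log(1/\kappa)$. We have
\[
\langle m_J^\theta\psi,\psi\rangle-h_J^\theta(\psi)=\lim\frac1n\sum_{i/n\in J}\Big(\sum_{Q\in\mathcal Q_i}\mathcal D([\psi]_Q\|\widetilde\pi_Q)-\sum_{T\in\mathcal T_i^\theta}\mathcal D([\psi]_T\|\pi_T)\Big).
\]
This is at least $-K\kappa|J|\|\psi\|^2$ for every $\psi$, because $\sum_{Q\subset T}\widetilde\pi_Q\le(1+K\kappa)\pi_T$.

It is at most $0$ when $\pi$ dominates $\psi$. To see this, replace $\widetilde\pi_Q$ by $\pi_Q$, which increases the expression. The quantity $\sum_{A\in\mathcal P}\mathcal D([\psi]_A\|\pi_A)$ is $O(1)$ and decreases along the chain $\mathcal Q_0,\mathcal T_0^\theta,\mathcal Q_1,\dots$. So the sum over $i$ is $O(1)$.

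Letting $\kappa\to0$ shows that $h_J^\theta$ is a quadratic form on each finite-dimensional space. It is therefore the form of an operator $L_J^\theta$ on $\mathcal H$ with $0\le L_J^\theta\le|J|\log K$. The operator $m_J^\theta-L_J^\theta+K\kappa|J|$ is positive, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:impl}
\|(m_J^\theta-L_J^\theta)\psi\|\lesssim_K|J|\sqrt{\kappa\log(1/\kappa)}\,\|\psi\|\qquad\text{if $\pi$ dominates $\psi$}.
\end{equation}
In particular $L_J^\theta$ commutes with left multipliers. Write $L^\theta=L^\theta_{[0,1)}$.

\emph{Step 2: the $L^\theta$ commute.} Suppose that $J$ lies to the left of $J'$. Then $m_{J'}^{\theta'}(z)$ is constant on every cube and tube occurring in $h_J^\theta$. So $h_J^\theta$ is invariant under the unitary group generated by $m_{J'}^{\theta'}$, and $L_J^\theta$ commutes with $m_{J'}^{\theta'}$. Given $\psi$, choose $\pi$ dominating $\psi$ and $L_J^\theta\psi$ and let $\kappa\to0$. By \eqref{e:impl}, $[L_J^\theta,L_{J'}^{\theta'}]\psi=0$.

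Now divide $[0,1)$ into $B$ consecutive equal intervals $J_1,\dots,J_B$. Then
\[
[L^\theta,L^{\theta'}]=\sum_b[L^\theta_{J_b},L^{\theta'}_{J_b}]=O_K(1/B).
\]
As $B$ is arbitrary, the commutator vanishes. By unitary invariance of entropy, $L^\theta$ also commutes with right multiplication by operators independent of $z$.

\emph{Step 3: $F_\theta$ has large entropy along its tubes.} Define $\ell$ by
\[
3\ell=\lim\tfrac1n\log(|X|/N)+C_1\log K_0.
\]
We claim that $\|e^{-aL^\theta}F_\theta\|\lesssim e^{-a\ell}$ for all $a>0$. Put
\[
b_i(z,s)=\pi_T^{-s}\widetilde\pi_Q^{\,s},\qquad \Psi_s=F_\theta\,b_{n-1}\cdots b_0.
\]
If $\operatorname{Re}s=0$, the $b_i$ are unitary and $\|\Psi_s\|\lesssim1$. If $\operatorname{Re}s=\frac12$, then $\sum_{Q\subset T}b_ib_i^*\le1+K\kappa$. Summing from the finest scale upwards and using (c), we get $\|\Psi_s\|^2\le(1+K\kappa)^n\Tr\sigma_\Gamma$. The three lines theorem gives
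\[
\lim\|\Psi_{a/n}\|\lesssim e^{-a(\ell-K\kappa)}.
\]

The same theorem gives $\|b_i\|\le\kappa^{-1/2}$ for $|\operatorname{Re}s|\le\frac12$, so $b_i=1-sm_i+O_\kappa(s^2)$. It also gives $\|b_i\|\le(1+\kappa)^s$ for $0\le s\le\frac12$. At $s=a/n$, the product of the $b_i$ over $i/n\in J_b$ therefore acts on $\mathcal H$ as
\[
1-am_{J_b}^\theta+O_a(B^{-2}\log^2(1/\kappa)),
\]
and has norm at most $e^{a\kappa/B}$. Take $\kappa=1/B$, and choose $\pi$ dominating all the elements $\prod_{b'>b}(1-aL^\theta_{J_{b'}})F_\theta$. By \eqref{e:impl}, the element $(\Psi_{a/n})_n$ of $\mathcal H$ tends to $e^{-aL^\theta}F_\theta$ as $B\to\infty$. This proves the claim. Hence $F_\theta$ lies in the range of the spectral projection $E_\theta=\mathbf 1_{[\ell,\infty)}(L^\theta)$.

\emph{Step 4: Loomis--Whitney.} Call a triple of velocities transversal if
$|(\theta_2-\theta_1)\wedge(\theta_3-\theta_1)|\ge K_0^{-2}$.
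A set with no transversal triple lies within $1/K_0$ of a line through two of its points at maximal distance.

Given a transversal triple, complete the vectors $(\theta_k,1)$ to a basis of $\R^{d+1}$ by an orthonormal basis of their orthogonal complement. Fix $i$, and let $Y_1,\dots,Y_{d+1}$ be the integer parts of the coordinates of the label $(y,t)$ in this basis. The $Y_k$ together determine the label up to $O(1)$ choices. A tube of $\mathcal T_i^{\theta_k}$ determines $(Y_{k'})_{k'\ne k}$ up to $K_0^{O(1)}$ choices. By the chain rule and strong subadditivity,
\[
H(\mathcal Q_i|\mathcal T_i^{\theta_k})\le H(Y_k|Y_1,\dots,Y_{k-1},\mathcal Q_{i+1})+O(\log K_0).
\]
Summing over $k\le3$ and $i$ gives, for sections of norm one,
\begin{equation}\label{e:LW}
\sum_{k=1}^3\langle L^{\theta_k}\psi,\psi\rangle\le\lim\tfrac1n\big(H(\psi,\mathcal Q_0)-H(\psi,\mathcal Q_n)\big)+O(\log K_0).
\end{equation}

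\emph{Step 5: conclusion.} Let $P$ run over the atoms of the Boolean algebra generated by the commuting projections $E_\theta$. By Step 3, $PF_\theta\ne0$ implies $P\le E_\theta$. Suppose that $PF_{\theta_k}\neq0$ for a transversal triple. By (b), $\psi=aPF_{\theta_1}\ne0$ for some projections $a(z)$ of bounded rank which vanish off $X$. Normalise $\psi$. It lies in the range of $P$, so the left-hand side of \eqref{e:LW} is at least $3\ell$. The rank bound gives $H(\psi,\mathcal Q_0)\le\log|X|+O(1)$.

Let $\Pi$ be the spectral projection of $[\psi]_\Gamma$ above $n/N$. Its rank is at most $N/n$, so $F_{\theta_1}\Pi=0$ in $\mathcal H$ by (a). Since $P$ commutes with right multiplication by $\Pi$, also $\psi\Pi=0$ in $\mathcal H$. Thus $H(\psi,\mathcal Q_n)\ge\log N-o(n)$. For $C_1$ large, \eqref{e:LW} now contradicts the definition of $\ell$.
\end{proof}

\section{A trilinear estimate which counts eigenvalues}\label{s:tri}

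\subsection{One step}
\begin{lemma}\label{l:step}
Let $\varepsilon>0$, let $K_0$ be a power of $2$, and let $K$ be a sufficiently large power of $K_0$. Let $U$ have level $j$, where $1/M\le\delta_j\le1/K$, and involve only wave packets with $|a|\le M^{3I}$. Suppose that $0\le v\lesssim1$, that $v(z+y)\lesssim(1+|y|)^Ev(z)$, and that $\mu\ge M^{-5I}$. Let $\mathcal G$ be a subspace on which
\[
\int|U_\tau f|^2v_{[\tau]}\le\mu\|f_\tau\|^2\qquad\text{for all $\tau$ of side $1/K_0$ or $1/K$}.
\]
Then, for large $M$, we have $\int|Uf|^2v\le C_\varepsilon K_0^\varepsilon\mu\|f\|^2$ on a subspace of $\mathcal G$ of codimension at most $M^{C}\mu^{-3}\int v^3$. The constant $C_\varepsilon$ does not depend on $K_0$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $M\to\infty$. Then there are subspaces $\mathcal K\subset\mathcal G$ of dimension $N>M^{C_2}\mu^{-3}\int v^3$ on which the reverse inequality holds. Here $C_2=C_2(d)$ is as large as we wish.

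Choose $n$ with $K^n\sim M^{5I}$, and identify $\Gamma$ with a grid of cells of side $K_0^2$ centred at the origin. The region outside the grid is negligible. By \eqref{e:L2}, the cells on which $v\le\mu M^{-3I}$ contribute $o(\mu)\|f\|^2$. Divide the other cells into $O(I)$ classes $X$, on each of which $h/M\le\sup_zv\le h$ for some $h$. Then $|X|h^3\lesssim M^3\int v^3$.

Fix a class. For $z\in X$ and $f\in\mathcal K$ put
\[
F_\tau(z)f=(N\mu)^{-1/2}U_\tau f\in L^2(z,v),
\]
and put $F_\tau(z)=0$ for $z\notin X$. We apply Proposition \ref{p:ent} to the $F_\theta$, where $\theta$ runs over the cubes of side $1/K$ and has velocity $2\xi_\theta$. Hypothesis (a) holds because $v\lesssim_Kv_{[\theta]}$. For (b), project onto functions constant on small subcubes of each cell, and use Bernstein's inequality and the slow variation of $v$.

We now verify (c). Write $U=VZ$, where $Z$ is a contraction and $V$ is built from the same cutoffs with no contractions. For $\tau\subset\theta$ of side $\delta_k$, $1\le k\le j$, consider the quadratic form in $f$
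\[
\mathfrak q_\tau=\Big(\sum_{\Box\text{ over }\tau}|V_\Box Zf|^2\Big)*\omega_\tau+M^{-20dI}\|f\|^2.
\]
For $k=0$ replace the first term by
\[
\sum_aR^{-d/2}|(Zf)_{(\tau,a)}|^2(1+R^{-1/2}|x-a-2t\xi_\tau|)^{-d-1}.
\]
Let $\varpi_r(z)=r^{-d-1}(1+|z|/r)^{-E}$. Local $L^2$ orthogonality and $|\chi_\Box|\le1$ give
\begin{equation}\label{e:orth}
\mathfrak q_\tau*\varpi_r\lessapprox\sum_{\tau'\subset\tau\text{ of side }\delta_{k-1}}\mathfrak q_{\tau'}*\varpi_r\qquad(r\ge1/\delta_{k-1}).
\end{equation}
Put $r_i=K_0^2K^i$ and $r_i'=\max(r_i,M^3)$. Let $g_i=\sum_{\tau\subset\theta}\mathfrak q_\tau*\varpi_{r_i'}$, where the side of $\tau$ is the smallest $\delta_k\ge1/r_i'$. These forms have the following properties.
\begin{itemize}
\item $|U_\theta f|^2\le M^Cg_0$, by Bernstein's inequality and \eqref{e:orth}.
\item $g_i(z+(x,t))\lesssim g_i(z)$ if $|t|\lesssim r_{i+1}$ and $|x-2t\xi_\theta|\lesssim r_i$. Indeed $(x,t)=t(2\xi_\tau,1)+O(r_i)$, and $r_{i+1}\le\delta_k^{-2}$ unless $k=0$.
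\item $g_i*\varpi_{r_{i+1}}\lesssim g_{i+1}$. At the at most $I$ indices where $k$ changes, this holds with $\lessapprox$.
\item $r_n^dg_n\lesssim\|f\|^2$.
\end{itemize}
The constants in $\lesssim$ here do not depend on $K$.

Choose a point $z_Q$ in each cube. By the second and third properties, the sum of $g_i(z_Q)$ over one child $Q$ from each tube of $Q^+$ is at most a constant times $K^dg_{i+1}(z_{Q^+})$. So the three inequalities in (c) hold with
\[
\sigma_Q=(N\mu)^{-1}hA_iK^{id}g_i(z_Q),\qquad A_i\le M^CC_3^i,
\]
and $\sigma_T$ a constant multiple of $\sigma_Q$ for one $Q\subset T$. Here $C_3$ is independent of $K$. Thus $\Tr\sigma_\Gamma\le M^CC_3^nh/\mu$. If $K$ is large, then $(C_3^3K_0^{C_1})^n\le M$, and (c) follows from the lower bound on $N$.

Let $P$ run over the projections from Proposition \ref{p:ent}. Choose functions $\phi_z$ with Fourier support in $B(0,K_0^{-2})$, such that $|\phi_z|\ge1$ on the cell $z$ and $\sum|\phi_z|^2\lesssim1$. For $\tau$ of side $1/K_0$ and $z\in X$ put
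\[
G_\tau(z)f=(N\mu)^{-1/2}\phi_zU_\tau f\in L^2(v_{[\tau]}).
\]
Let $a_\tau(z)$ send $\phi_zU_\tau f$ to $U_\tau f|_z$, and vanish on the orthogonal complement of these functions. Then $F_\tau=a_\tau G_\tau$. Lemma \ref{l:dec} says that $\sum_{\tau\in\mathcal V}a_\tau a_\tau^*\lesssim_\varepsilon K_0^\varepsilon$ for every family $\mathcal V$ lying within $O(1/K_0)$ of a line.

For each $P$, the $\tau$ with $PF_\tau\ne0$ form such a family $\mathcal V_P$. Therefore, in $\mathcal H$,
\[
\|F_\Omega\|^2=\sum_P\Big\|\sum_{\tau\in\mathcal V_P}a_\tau PG_\tau\Big\|^2\lesssim_\varepsilon K_0^\varepsilon\sum_\tau\|G_\tau\|^2.
\]
Summing over the classes $X$ gives $\lim(N\mu)^{-1}\Tr_{\mathcal K}U^*vU\lesssim_\varepsilon K_0^\varepsilon$. For $C_\varepsilon$ large this contradicts the choice of $\mathcal K$.
\end{proof}

\subsection{Iteration}
\begin{proposition}\label{p:tri}
Let $U$ have level $j$, with $\delta_j\ge1/M$, and involve a single $1$-box. Let $0\le v\lesssim1$ and $\mu\ge M^{-2I}$. Suppose that $\int|U_\Box f|^2v_{[\tau]}\lesssim\mu\|f\|^2$ for every $\delta_j$-box $\Box$ over $\tau$. Then, for large $M$,
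\[
\N(U^*vU,D\mu)\le M^C\mu^{-3}\int v^3.
\]
\end{proposition}
\begin{proof}
Fix $\varepsilon=1/(4I)$, then $K_0$ large, then $K$. We work upwards through the cubes $\tau$ of side $\delta=K_0^{-i}\ge\delta_j$, and construct subspaces on which
\[
\int|U_\tau f|^2v_{[\tau]}\le\mu_\delta\|f_\tau\|^2.
\]
If $\delta<K\delta_j$, this holds for all $f$, with $\mu\le\mu_\delta\lessapprox\mu$, by the triangle inequality. Otherwise, rescale $\tau$ and apply Lemma \ref{l:step} to the weight $v_{[\tau]}$, with $\mathcal G$ the direct sum of the subspaces of the previous generation. This multiplies $\mu_\delta$ by at most $K_0^{2\varepsilon}$. It costs codimension at most $M^C\mu^{-3}\int v^3$, since $\int v_{[\tau]}^3\lesssim\int v^3$ and $\delta\ge1/M$.

There are $O(M^d)$ cubes, and $\mu_1\lessapprox M^{2\varepsilon}\mu$. Finally, $\int|Uf|^2v\lesssim\int|Uf|^2v_{[\Omega]}$.
\end{proof}

\subsection{A pointwise form}
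From now on $w$ is admissible and $\|w\|\lesssim M^{2dI}$. An operator $U$ of level $j\ge0$ is \emph{controlled by $\mu$} if
\[
\int|U_\Box f|^2w_\tau^{2/3}\le\mu\|f\|^2\qquad\text{for every $\delta_j$-box $\Box$ over $\tau$}.
\]
By an operator of level $-1$ we mean an operator of level $0$, regarded as controlled by every $\mu$.

\begin{proposition}\label{p:split}
Let $U$ have level $j\ge-1$ and be controlled by $\mu\ge R^{1/2}$. Suppose that $\delta=\delta_{j+1}\le1$. Then $U=U'+W$, where $U'$ and $W$ are sums of $O(1)$ operators of level $j+1$, those forming $U'$ are controlled by $D\mu$, and
\begin{equation}\label{e:point}
|W_\Box f(z)|^2\le M^C\delta^{d-4}\mu^{-2}w_\tau(z)^{4/3}\|f\|^2
\end{equation}
for every $\delta$-box $\Box$ over $\tau$.
\end{proposition}
\begin{proof}
If $j=-1$, let $W$ consist of the wave packets with $\int|\psi_T|^2w_\tau^{2/3}>\mu$. For these, $Rw_\tau(a,0)^{2/3}\gtrsim\mu$, and \eqref{e:point} follows from the decay of $\psi_T$.

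Let $j\ge0$. Fix a $\delta$-box and rescale it to a $1$-box. We keep the name $U$ for the rescaled operator, write $v$ for $w_\tau^{2/3}$ in the new variables, and put $\mu'=\delta^2\mu$. The triangle inequality gives $\|U^*vU\|\le M^C\mu'$.

Let $\phi_k$, $k\in\mathbb Z^{d+1}$, be the translates of a real Schwartz function with compact Fourier support, such that $\sum\phi_k^2=1$. For $\mathcal X\subset\mathbb Z^{d+1}$ put
\[
\chi_{\mathcal X}=\sum_{k\in\mathcal X}\phi_k^2,\qquad S(\mathcal X)=\sum_{k\in\mathcal X}v(k)^3.
\]
Let $P$ be the spectral projection of $U^*\chi_{\mathcal X}vU$ above $D\mu'$. By Proposition \ref{p:tri}, its rank is at most $M^C\mu'^{-3}S(\mathcal X)$. Hence $\varrho=\sum_i|UPe_i|^2$, with $(e_i)_i$ an orthonormal basis, satisfies $\int\varrho v\le M^C\mu'^{-2}S(\mathcal X)$.

Let $\mathcal X'$ be the set of $k\in\mathcal X$ for which $\int\phi_k^2\varrho v>M^{C+1}\mu'^{-2}v(k)^3$. Then $S(\mathcal X')\le S(\mathcal X)/M$. For $k\in\mathcal X\setminus\mathcal X'$, Bernstein's inequality and the slow variation of $v$ give $\phi_k^2\varrho v\le M^C\mu'^{-2}v(k)^3$ everywhere. With $\chi=\chi_{\mathcal X\setminus\mathcal X'}$, it follows that
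\[
|\chi UPf|\le M^C\mu'^{-1}v\|f\|,\qquad\int|\chi U(1-P)f|^2v\le D\mu'\|f\|^2.
\]
We assign $\chi UP$ to $W$ and $\chi U(1-P)$ to $U'$.

Start with $\mathcal X=\mathbb Z^{d+1}$ and repeat with $\mathcal X'$. After $O(I)$ rounds the rank bound is less than one, so $P=0$ and $\mathcal X'=\emptyset$. Undoing the rescaling gives \eqref{e:point}.
\end{proof}

\section{A bilinear Hilbert--Schmidt estimate}\label{s:bil}

Let $\Omega_1,\Omega_2$ be unit cubes whose distance is at least $10\sqrt d$ and is $O(1)$. In this section $\tau\subset\Omega_1$ and $\tau'\subset\Omega_2$ have side $\delta\ge R^{-1/2}$. To each pair attach a point $\zeta(\tau,\tau')\in\delta\mathbb Z^{d+1}$ nearest to
$(\xi_\tau-\xi_{\tau'},\,|\xi_{\tau'}|^2-|\xi_\tau|^2)$.
We write $\sum^\zeta$ for the sum over pairs with $\zeta(\tau,\tau')=\zeta$. In such a sum each $\tau$ occurs $O(1)$ times. All the $\tau$ lie within $O(\delta)$ of a hyperplane with normal in $\Omega_1-\Omega_2$, so there are $O(\delta^{1-d})$ terms.

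The next lemma is in the spirit of Wolff's hairbrush argument \cite{W}.

\begin{lemma}\label{l:geo}
Apart from a measure giving mass $O(M^{-10dI})$ to every unit ball, $w$ is a sum of $(\log M)^{O(I)}$ positive measures $w'$ with the following property. There is $\alpha\lesssim\delta$ such that the $M/\delta$-neighbourhood $Y$ of the support of $w'$ satisfies
$|Y\cap B(z,r)|\le M^Cr^d/\alpha$ for $r\ge1/\delta$, and
\begin{equation}\label{e:geo}
\sum\nolimits^\zeta w'_\tau(z)w'_{\tau'}(z)\le M^C\alpha\delta^{3-d}\qquad\text{for all $z$ and $\zeta$}.
\end{equation}
\end{lemma}
\begin{proof}
Put $r_0=1/\delta$. Sort the cubes of side $r_0$ dyadically by their mass $\alpha r_0^{d+1}$, discarding those of mass less than $M^{-10dI}$. Admissibility gives $\alpha\lesssim\delta$ and the bound for $Y$.

For $r=M^2r_0,M^3r_0,\dots$, up to $M^3r_0^2$, an \emph{$r$-plate} is the intersection of a ball of radius $r$ with a set
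\[
\{(x,t):|\nu\cdot(x-2t\xi)-c|\le M^2r_0\},\qquad\xi\in\Omega_1,\ \nu\in\Omega_1-\Omega_2,\ c\in\R.
\]
Fix $r$, and let $m$ decrease through dyadic values down to $M^{-10dI}$. At stage $m$, remove plates of remaining mass at least $m$ for as long as there are any. The measure removed at this stage has two properties. It gives mass at most $2m$ to every $r$-plate. It is carried by a family of $r$-plates of which $O(r^d/m)$ meet any ball of radius $r$.

Both properties pass to smaller measures. Treating each $r$ in turn, we obtain pieces $w'$ having them for all $r$, with parameters $m_r$. Put $b=\max_rm_r/r^{d-1}$.

Up to an error $O(M^{-E/2})$, we have $w'_\tau(z)\lesssim r_0^{-d-2}w'(T_\tau)$, where $T_\tau$ is the tube through $z$ of width $Mr_0$, length $Mr_0^2$ and direction $(2\xi_\tau,1)$. The same holds for $\tau'$. These errors are harmless, since $\alpha\ge M^{-12dI}$.

The tube $T_{\tau'}$ is transversal to all plates, so it meets each in a set of mass at most $M^C\alpha r_0^{d+1}$. It meets at most $M^C(r_0^2/r)(r^d/m_r)$ plates of the carrying family. Choosing the best $r$ gives
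\[
w'_{\tau'}(z)\le M^C\alpha r_0/b.
\]

On the other hand, inside $B(z,r)$ all the tubes $T_\tau$ occurring in $\sum^\zeta$ lie in one $r$-plate. A point at distance between $r/M$ and $r$ from $z$ lies in at most $M^C(r_0^2/r)^{d-1}$ of them. For the smallest $r$ this bound holds at every point. Therefore
\[
\sum\nolimits^\zeta w'_\tau(z)\le M^Cr_0^{d-4}b.
\]
The product of the two bounds is \eqref{e:geo}.
\end{proof}

\begin{proposition}\label{p:bil}
Let $w$ be one of the pieces in Lemma \ref{l:geo}, and let $\mu\ge1$. Let $W_1,W_2$ be operators over $\Omega_1,\Omega_2$ as in Proposition \ref{p:split}, satisfying \eqref{e:point} for this $w$. Then
\[
\N(W_1^*wW_2,\mu)\le M^C\mu^{-q}R^{\frac{q-2}2}\|w_{\Omega_1}\|_2^2.
\]
\end{proposition}
\begin{proof}
Let $\Box,\Box'$ be boxes over $\tau,\tau'$, and put $\zeta=\zeta(\tau,\tau')$. In the block $W_\Box^*wW_{\Box'}$ we may replace $w$ by a smooth frequency localisation $w^\zeta$ to a ball of radius $O(\delta)$ about $\zeta$. By Plancherel's theorem,
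$\sum_\zeta\|w^\zeta\|_2^2\lesssim\|w_{\Omega_1}\|_2^2$.

With a total error which is negligible in operator norm, we may further replace $w^\zeta$ by its restriction $g$ to $Y\cap M\Box^*\cap M\Box'^*$. This set lies in a ball $B$ of radius $O(M\delta R)$. Put
\[
k=\delta^{d-4}\mu^{-2}(w_\tau w_{\tau'})^{2/3}.
\]
Suppose first that $g$ is supported where $w_\tau\le w_{\tau'}$. Then $\|\overline gW_\Box\|_{\rm HS}^2\le M^C\int|g|^2k$ by \eqref{e:point}, while $\|\mathbf 1_BW_{\Box'}\|^2\le M^C\delta R$ by \eqref{e:L2}. The other case is symmetric. So, in general,
\[
\|W_\Box^*gW_{\Box'}\|_{\rm HS}^2\le M^C\delta R\int|g|^2k.
\]
Alternatively, Minkowski's inequality, \eqref{e:point} and the bound for $|Y\cap B|$ give
\[
\|W_\Box^*gW_{\Box'}\|_{\rm HS}^2\le M^C\Big(\int|g|k\Big)^2\le M^C(\delta R)^d\alpha^{-1}\int|g|^2k^2.
\]
Split $g$ according to which of the two integrands is smaller. For fixed $\tau,\tau'$, each point lies in at most $M^C$ of the sets $M\Box^*\cap M\Box'^*$. Since $\N(A,\mu)\le\mu^{-2}\|A\|_{\rm HS}^2$, it suffices to prove
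\[
\sum\nolimits^\zeta\min\{\delta Rk,\ (\delta R)^d\alpha^{-1}k^2\}\le M^C\mu^{2-q}R^{\frac{q-2}2}.
\]

For $d\ge3$ use the first entry. By H\"older's inequality and \eqref{e:geo},
\[
\sum\nolimits^\zeta(w_\tau w_{\tau'})^{2/3}\le M^C\delta^{(1-d)/3}\delta^{2(4-d)/3}=M^C\delta^{3-d},
\]
and we obtain $M^CR\mu^{-2}$. For $d=2$ use the geometric mean of the two entries, which is $(\delta R)^{3/2}\alpha^{-1/2}\delta^{-3}\mu^{-3}w_\tau w_{\tau'}$. By \eqref{e:geo} its sum is at most $M^CR^{3/2}\mu^{-3}(\alpha/\delta)^{1/2}$, and $\alpha\lesssim\delta$.
\end{proof}

\section{Eigenvalue estimates: Proof of Theorem \ref{t:count}}\label{s:count}

Define
\[
\mathcal E_\Omega(w)=\sum_{R^{-1/2}\le\delta\le1}\delta^{d-2}\sum_{\tau\subset\Omega\text{ of side }\delta}\|w_\tau\|_2^2,\qquad
\mathcal B_\Omega=M^C\mu^{-q}R^{\frac{q-2}2}\mathcal E_\Omega(w),
\]
where $\delta$ is dyadic and $C=C(d)$ is fixed and large. For each $\delta$,
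\[
\sum_\tau\omega_\tau(z)\lesssim\delta^{2-d}(1+|z|)^{-d}(1+\delta^2|z|)^{-1}.
\]
Since $\omega_\tau*\omega_\tau\lesssim\omega_\tau$, admissibility gives $\mathcal E_\Omega(w)\lessapprox\|w\|$.

When we rescale a cube $\tau$ of side $\sigma$, we replace $w$ by $\sigma^{d+1}$ times its image, $R$ by $\sigma^2R$, and $\mu$ by $\sigma\mu$. The new measure is admissible, because a tube of width $r/\sigma$ and length $r/\sigma^2$ has mass $O(\sigma^{-d-1}r^d)$. The operator $U_\tau^*wU_\tau$ is multiplied by $\sigma$. The integrals defining control are multiplied by $\sigma^{4/3}\le\sigma$, so control is preserved, as is the condition $\mu\ge R^{1/2}$. The new $\mathcal B$ is exactly the part of $\mathcal B_\Omega$ coming from subcubes of $\tau$.

\begin{proposition}\label{p:ind}
Let $-1\le j\le I$, and let $l\ge3(I-j)+3$ be an integer. If $U$ has level $j$ and is controlled by $\mu\ge R^{1/2}$, then
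\begin{equation}\tag{$\mathcal P_{j,l}$}
\N(U^*wU,D^l\mu)\lessapprox\mathcal B_\Omega.
\end{equation}
\end{proposition}
\begin{proof}
We have $\int|Uf|^2dw\lesssim\int|Uf|^2w_\Omega$ and $w_\Omega\lesssim1$. By \eqref{e:L2}, the count vanishes if $D^l\mu\ge DR$, and in particular for all large $l$. We use downward induction on $j$, and for each $j$ downward induction on $l$. There are $O_I(1)$ steps, so all implicit constants stay bounded.

\emph{The case $\delta_{j+1}\ge1$.} Here we prove the bound for all $l\ge2$; this covers $j=I$. If $j=-1$, then $R=1$ and the count vanishes. Otherwise apply Proposition \ref{p:tri} to each $1$-box $\Box$, with $v_\Box=w_\Omega^{2/3}\mathbf 1_{M\Box^*}$. Up to a negligible term, $\int|Uf|^2dw\lessapprox\sum_\Box\int|U_\Box f|^2v_\Box$. Hence
\[
\N(U^*wU,D^2\mu)\le\sum_\Box\Big\lfloor M^C\mu^{-3}\int_{M\Box^*}w_\Omega^2\Big\rfloor\le M^C\mu^{-3}\|w_\Omega\|_2^2.
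\]
If the left-hand side is nonzero, then $\mu\le R$, and also $\mu^3\le M^CR^d$ by admissibility. The first bound when $d\ge3$, and the second when $d=2$, give $\mu^{q-3}\le M^CR^{(q-2)/2}$, as required.

\emph{The case $\delta_{j+1}<1$.} Make a Whitney decomposition of $\Omega\times\Omega$, stopping at side $\delta_{j+1}$. This writes $U^*wU$ as a sum of $O(\log M)$ operators, each a direct sum of blocks $U_\tau^*wU_{\tau'}$. In each block $\tau$ and $\tau'$ have the same side $\sigma\ge\delta_{j+1}$ and distance $O(\sigma)$. The distance is at least $10\sqrt d\,\sigma$ unless $\sigma=\delta_{j+1}$.

It suffices to count the singular values of each block above $D^{l-1/4}\mu$. If $\sigma=\delta_{j+1}$, this number is at most $\N(U_\tau^*wU_\tau,D^2\mu)+\N(U_{\tau'}^*wU_{\tau'},D^2\mu)$, and the previous case applies after rescaling.

For the other blocks, rescaling places us in the setting of Section \ref{s:bil}, with operators $U_1,U_2$ over $\Omega_1,\Omega_2$. Decompose $w$ by Lemma \ref{l:geo}, with $\delta=\delta_{j+1}$. The exceptional measure contributes an operator of norm $o(1)$, and $U_1,U_2$ remain controlled by $\mu$ for each piece. It is therefore enough to show, for a single piece $w$, that
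\begin{equation}\label{e:goal}
\N(U_1^*wU_2,D^{l-1/3}\mu)\lessapprox\mathcal B_{\Omega_1}+\mathcal B_{\Omega_2}.
\end{equation}

Split $U_a=U_a'+W_a$ by Proposition \ref{p:split}, applied with this piece. Then
\[
U_1^*wU_2=W_1^*wW_2+U_1'^*wU_2+U_1^*wU_2'-U_1'^*wU_2'.
\]
Proposition \ref{p:bil} handles the first term. By $(\mathcal P_{j+1,l-3})$ with $D\mu$ in place of $\mu$, and by $(\mathcal P_{j,l+1})$,
\[
\N(U_a'^*wU_a',C_ID^{l-2}\mu)+\N(U_a^*wU_a,D^{l+1}\mu)\lessapprox\mathcal B_{\Omega_a}.
\]
So each of the other three terms has $\lessapprox\mathcal B_{\Omega_1}+\mathcal B_{\Omega_2}$ singular values above $C_ID^{l-1/2}\mu$. This proves \eqref{e:goal}. Only logarithmic factors are lost in each step, so the exponent $C$ in $\mathcal B$ does not grow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
The dispersive estimate gives
\begin{equation}\label{e:HS}
\Tr A^2\lesssim\iint(1+|z-z'|)^{-d}\,dw(z)\,dw(z')\lesssim\log(2R)\|w\|.
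\end{equation}
We may assume that $R$ is a large power of $4$, that the ball is centred at the origin, and that the frequencies lie in one unit cube. Choose $M\sim R^{1/(2I)}$ with $R\le M^{2I}$. Let $\phi$ be a Schwartz function with compact Fourier support and $|\phi|\ge1$ on $[-1,1]$. The usual wave packet decomposition writes $\phi(t/R)e^{it\Delta}$ as an operator of level $0$ composed with a bounded map.

By $(\mathcal P_{-1,3I+6})$, and since $D^{3I+6}\le M^9$,
\[
\N(A,\lambda)\lesssim M^C\lambda^{-q}R^{\frac{q-2}2}\|w\|\qquad(\lambda\gtrsim M^9R^{1/2}).
\]
For the smaller eigenvalues we use \eqref{e:HS}. As $\|A\|\lesssim R$, summing dyadically gives $\Tr A^p\lesssim M^CR^{(p-2)/2}\|w\|$. Now take $I$ large.
\end{proof}

\section{Maximal estimates: Proof of Theorem \ref{t:main}}\label{s:max}

\subsection{Sufficiency}
Put $p=\beta'\in[2,q]$. Let $P_R$ be a smooth projection to frequencies $|\xi|\sim R\ge1$, and let $t(x)\in[0,1]$ be measurable. For $V\ge0$ on $B(0,1)$, let $A_V$ have quadratic form $\int|e^{it(x)\Delta}P_Rf(x)|^2V(x)\,dx$. We claim that
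\begin{equation}\label{e:dual}
(\Tr A_V^p)^{1/p}\lesssim_\varepsilon R^{2s_*+\varepsilon}\|V\|_p.
\end{equation}

First let $V=\mathbf 1_F$. After scaling, $A_V=SS^*$, where $S^*f=e^{it\Delta}P_1f\in L^2(w)$ and $w$ is the image of $R^d\mathbf 1_F\,dx$ under $x\mapsto(Rx,R^2t(x))$. This measure is admissible and is supported in $B(0,R)\times[0,R^2]$.

We localise in time as in \cite{Lee,JKS}. Cut $[0,R^2]$ into intervals of length $R$, and let $S_k^*$ be the corresponding parts of $S^*$. By nonstationary phase, $S_k^*S_{k'}$ has a negligible kernel unless $|k-k'|\lesssim1$. Theorem \ref{t:count} applies to each $S_kS_k^*$, and so
\[
\Tr A_V^p\lesssim_\varepsilon R^{\frac{p-2}2+\varepsilon}R^d|F|.
\]
This is \eqref{e:dual}, since $2s_*=\frac12+\frac{d-1}p$.

For general $V$ with $\|V\|_p=1$, sum over the $O(\log R)$ dyadic values of $V$ between $R^{-d}$ and $R^d$. For the remaining part use $\Tr A_V\lesssim R^d\|V\|_1$.

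By H\"older's inequality in Schatten classes and duality (as in \cite{FS}), \eqref{e:dual} gives \eqref{e:max} for the functions $P_Rf_j$, with constant $O(R^{2s_*-2s+\varepsilon})$. For frequencies $|\xi|\lesssim1$ we use Bessel's inequality. Summing square roots over dyadic $R$ proves \eqref{e:max} for $s>s_*$.

The single-function case and density show that each $e^{it\Delta}f_j(x)$ is continuous in $t\in[0,1]$ for almost every $x$. Applied to the tails of the series, \eqref{e:max} shows that the series defining $\rho(x,t)$ converges uniformly in $t$ for almost every $x\in B(0,1)$. Translation invariance completes the proof of (1).

\subsection{Necessity}
We superpose the examples giving the term $l=1$ in \eqref{e:nec} (see \cite{JKS}). Write $x=(x_1,x')$. Let $\varphi$ be a Schwartz function with $\varphi(0)=1$ and Fourier support in a small ball. For $R=4^i$, $i\ge1$, and $k\in\mathbb Z^{d-1}$ with $|k|\le R$, put
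\[
f_{R,k}(x)=c_{R,k}\,e^{i(Rx_1+k\cdot x')}\varphi(R^{1/2}x_1,x'),\qquad\lambda_{R,k}=R^{-\frac{d-1}\beta-\varepsilon},
\]
where $c_{R,k}\sim R^{\frac14-s}$ normalises the $H^s$ norm. The Fourier supports are disjoint, so the system is orthonormal in $H^s$. Also $\lambda\in\ell^\beta$, and $\rho(x,0)<\infty$ when $x_1\ne0$.

If $|x|$ is small, $x_1>0$ and $t=x_1/(2R)$, then $|e^{it\Delta}f_{R,k}(x)|\gtrsim c_{R,k}$ by Galilean invariance. Hence $\rho(x,t)\gtrsim R^{2s_*-2s-\varepsilon}$. For $s<s_*$ and small $\varepsilon$, this tends to infinity with $R$. \qed

\section{Further results and remarks}\label{s:further}

Du--Zhang \cite{DZ} proved that $\|A\|\lesssim_\varepsilon R^{d/(d+1)+\varepsilon}$ in the setting of Theorem \ref{t:count}. Inserting $\Tr A^p\le\|A\|^{p-q}\Tr A^q$ into Section \ref{s:max} gives the following.

\begin{theorem}
Let $1<\beta\le\beta_d$. Then \eqref{e:max} and almost everywhere convergence hold if
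\[
s>\frac13+\frac1{12\beta'}\quad(d=2),\qquad s>\frac d{2(d+1)}+\frac{(d-1)^2}{2(d+1)\beta'}\quad(d\ge3).
\]
\end{theorem}

For $d=2$ this exceeds the lower bound \eqref{e:nec} by at most $\frac1{72}$, the largest difference occurring at $\beta=\frac65$. The gap in the plane would close if Theorem \ref{t:count} held for $p=6$. We do not know whether it does, nor whether \eqref{e:nec} is the threshold for all $d$ and $\beta$.

\end{document}
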